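\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Image}{\mathcal{T}_{\mathbb{R}}}
\newcommand{\TT}{\widehat{T}}
\newcommand{\thR}{\vartheta_{\mathbb{R}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{The Hankel description of Weyl group orbit spaces:\\
a short proof via a Rayleigh quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Weyl group acts on the compact torus by monomial substitutions.
For the types $\mathrm{A}$, $\mathrm{B}$, $\mathrm{C}$, $\mathrm{D}$ and $\mathrm{G}$, Hubert, Metzlaff and Riener showed that the orbit space is the set where an explicit Hankel matrix of generalized Chebyshev polynomials is positive semi--definite.
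We give a short proof of this theorem that treats all types at once.

The earlier proofs pass through symmetric polynomial systems, companion matrices and Hermite quadratic forms.
We compare the Hankel matrix with its shift instead, and conclude from the fact that a Rayleigh quotient is real.
\end{abstract}

\tableofcontents

\section{Introduction}

Generating invariants of a finite group identify its orbits with the points of a subset of affine space.
Over the real numbers, it takes inequalities to describe this subset.
For the symmetric group, they come from a Hankel matrix of power sums \cite{Pro78}.
Procesi and Schwarz obtained a general description from the differentials of the invariants \cite{PS85}, and \cite{MRS24} gives an elementary account for finite linear groups.
The present article deals with a Weyl group acting on a compact torus.
In this setting, the orbit space supports the orthogonality measure of the generalized Chebyshev polynomials \cite{HW88}, and it is the feasible region in the symmetry reduction of trigonometric optimization problems \cite{HMMR23}.

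We outline the notation and postpone the definitions to Section~\ref{sec_orbitspace}.
Let $\G\subseteq\mathrm{GL}_r(\Z)$ be the Weyl group of a root system of rank $r$, written in the basis $e_1,\ldots,e_r$ of fundamental weights.
Its real fundamental invariants map the compact torus $\Torus^r$ onto a set $\Image\subseteq\R^r$, the real $\Torus$--orbit space.
The Chebyshev polynomial $\TT_\alpha\in\Q[z]=\Q[z_1,\ldots,z_r]$ expresses the real part of the $\G$--average of the monomial $x^\alpha$ in these invariants.
Given $\alpha\in\Z^r$ and $k\geq 2$, we set
\begin{equation}\label{eq_entries}
	h_k := \frac{1}{2^k}\Bigg(\sum_{0\leq \ell<k/2} c_{k,\ell}\,\TT_{(k-2\ell)\,\alpha} + \frac{c_{k,k/2}}{2}\Bigg)\in\Q[z]
	\quad\mbox{with}\quad
	c_{k,\ell} := 4\binom{k-2}{\ell-1}-\binom{k}{\ell}.
\end{equation}
Here, $c_{k,0}=-1$, and $c_{k,k/2}$ is read as $0$ when $k$ is odd.
Our aim is a simple proof of the following result of Hubert, Metzlaff and Riener.

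\begin{theorem}\label{thm_intro}
\emph{\cite[Thms.~1.1 and 9.1]{HMR24}}
Let $\G$ be of type $\mathrm{A}_{n-1}$, $\mathrm{B}_n$, $\mathrm{C}_n$ $(n\geq 2)$, $\mathrm{D}_n$ $(n\geq 4)$ or $\mathrm{G}_2$ $(n=3)$, and take $\alpha=e_1$.
Then $\Image=\{z\in\R^r \mid H(z)\succeq 0\}$, where
\[
	H := (h_{i+j})_{1\leq i,j\leq n} =
	\begin{bmatrix}
		\frac{\TT_0-\TT_{2e_1}}{4} & \frac{\TT_{e_1}-\TT_{3e_1}}{8} & \frac{\TT_0-\TT_{4e_1}}{16} & \cdots\\[4pt]
		\frac{\TT_{e_1}-\TT_{3e_1}}{8} & \frac{\TT_0-\TT_{4e_1}}{16} & \frac{2\TT_{e_1}-\TT_{3e_1}-\TT_{5e_1}}{32} & \cdots\\
		\vdots & \vdots & \vdots & \ddots
	\end{bmatrix}.
\]
\end{theorem}

The proof in \cite{HMR24} revolves around a univariate polynomial $p$, whose roots are the numbers $t=(x^\beta+x^{-\beta})/2$ with $\beta$ in the orbit of $e_1$.
It has the following steps.
\begin{enumerate}
	\item Write the coefficients of $p$, which are elementary symmetric functions of the $t$, as polynomials in the coordinates $z$.
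	\item Check that these coefficients are real.
	\item Apply the Hermite--Sylvester criterion to a trace form on the algebra $\R[X]/\langle p\rangle$, in order to decide whether the roots lie in $[-1,1]$.
	\item Pass from the roots back to a point of the torus.
	\item Compute the trace form from powers of a companion matrix and convert it to the Chebyshev basis.
\end{enumerate}
Steps 1, 2 and 4 are carried out there separately for each type.
Metzlaff has recently extended the theorem to $\mathrm{F}_4$, $\mathrm{E}_6$, $\mathrm{E}_7$ and $\mathrm{E}_8$ along the same five steps \cite{Met26}.
His argument in \cite[\S 5.2]{Met26} does not depend on the type, and it yields the simplest earlier proof that we know.
For step 4, he lifts $z$ to the complex torus and uses that the orbit of the weight spans the ambient space.
For step 3, he interpolates a real polynomial on which the trace form is negative, distinguishing a real root from a pair of conjugate roots \cite[Thm.~3.3]{Met26}.

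The point of our proof is that $p$ is not needed.
We lift $z$ to the complex torus and read \eqref{eq_entries} directly as a weighted power sum of the numbers $t$.
Next to $H$, we consider the shifted matrix $H'=(h_{i+j+1})$.
Both are real and symmetric at $z$, simply because their entries lie in $\Q[z]$.
For every $t\neq\pm 1$, there is a complex vector $v$ with $H'v=t\,Hv$ and $Hv\neq 0$.
If $H\succeq 0$, then
\[
	t=\frac{v^*H'v}{v^*Hv}
\]
is real, and the denominator turns out to be a positive multiple of $1-t^2$.
Hence $t$ lies in $[-1,1]$.
Since $v$ may be complex, we never have to know that the numbers $t$ come in conjugate pairs.
This removes steps 1 and 2, as well as the quotient algebra, the companion matrix and the traces.
The quotient above takes the place of step 3.

We do keep the lifting and spanning arguments of \cite[\S 5.2]{Met26} and the binomial expansion of \cite[\S 9]{HMR24}.
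Recovering the nodes of a power sum from a Hankel matrix and its shift is also a classical device, known from Gaussian quadrature \cite{GW69} and from the matrix pencil form of Prony's method \cite{HS90,GMV99}.
Our contribution is to use it in place of the symmetric systems.
Apart from standard data on root systems, we quote two results: Bourbaki's theorem on multiplicative invariants, which is already required to define $H$, and the weak Nullstellensatz.

Section~\ref{sec_orbitspace} contains the definitions and the lifting.
Section~\ref{sec_hankel} is the argument with the Rayleigh quotient.
In Section~\ref{sec_main}, we combine the two and obtain Theorem~\ref{thm_intro}.

\section{The $\Torus$--orbit space and its coordinates}
\label{sec_orbitspace}

We use the setting of \cite[\S 2]{HMR24} and number the fundamental weights as in \cite[Planches I--IX]{Bou68}.

\subsection{Multiplicative invariants}

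Consider a reduced crystallographic root system of rank $r$.
The fundamental weights $\omega_1,\ldots,\omega_r$ identify its weight lattice with $\Z^r$, where $\omega_i$ becomes $e_i$, and its Weyl group with a finite group $\G\subseteq\mathrm{GL}_r(\Z)$.
For a field $K\subseteq\C$, this group acts on the ring of Laurent polynomials $K[x^\pm]=K[x_1^{\pm 1},\ldots,x_r^{\pm 1}]$ through $B\cdot x^\alpha=x^{B\alpha}$.
The \textbf{orbit polynomials} and the \textbf{fundamental invariants} are
\[
	\Theta_\alpha:=\frac{1}{|\G|}\sum_{B\in\G}x^{B\alpha}\quad(\alpha\in\Z^r)
	\qquad\mbox{and}\qquad
	\theta_i:=\Theta_{e_i}\quad(1\leq i\leq r).
\]

\begin{theorem}\label{thm_bourbaki}
\emph{\cite[Ch.~VI, \S 3, Thm.~1]{Bou68}}
Every $\G$--invariant element of $K[x^\pm]$ equals $P(\theta_1,\ldots,\theta_r)$ for exactly one polynomial $P\in K[z]$.
\end{theorem}

\subsection{Real coordinates and Chebyshev polynomials}

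On the compact torus $\Torus^r:=\{x\in\C^r \mid |x_1|=\ldots=|x_r|=1\}$, the complex conjugate of $\Theta_\alpha$ is $\Theta_{-\alpha}$.
The longest element of the Weyl group sends $e_j$ to $-e_{\sigma(j)}$, where $\sigma$ is a permutation with $\sigma^2=\mathrm{id}$ \cite[Ch.~VI, \S 1, Coro.~3 of Prop.~17]{Bou68}.
Thus, $\theta_j$ and $\theta_{\sigma(j)}$ are conjugate on $\Torus^r$, and the Laurent polynomials
\[
	\theta_{j,\R}:=\theta_j\quad(j=\sigma(j)),\qquad
	\theta_{j,\R}:=\frac{\theta_j+\theta_{\sigma(j)}}{2},\quad
	\theta_{\sigma(j),\R}:=\frac{\theta_j-\theta_{\sigma(j)}}{2\mathrm{i}}\quad(j<\sigma(j))
\]
are real there.
They arise from the $\theta_j$ by an invertible linear substitution, so Theorem~\ref{thm_bourbaki} holds for them as well when $\mathrm{i}\in K$.
We regard $\thR:=(\theta_{1,\R},\ldots,\theta_{r,\R})$ as a map from the whole algebraic torus $(\C^*)^r$ to $\C^r$.

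\begin{definition}
The \textbf{real $\Torus$--orbit space} of $\G$ is $\Image:=\thR(\Torus^r)\subseteq\R^r$.
For $\alpha\in\Z^r$, write $\Theta_\alpha=P(\thR)$ with $P\in\Q(\mathrm{i})[z]$.
The \textbf{real generalized Chebyshev polynomial} $\TT_\alpha\in\Q[z]$ is obtained from $P$ by taking the real part of each coefficient.\footnote{In \cite{HMR24}, the same symbol denotes an imaginary part for some indices. For the indices $k\,e_1$ in Theorem~\ref{thm_intro}, it is the real part, as here.}
\end{definition}

Taking real parts in $\Theta_\alpha=P(\thR)$ gives
\begin{equation}\label{eq_cheb}
	\TT_\alpha(\thR(x))=\frac{\Theta_\alpha(x)+\Theta_{-\alpha}(x)}{2}
\end{equation}
for $x\in\Torus^r$.
A Laurent polynomial is determined by its values on $\Torus^r$, so \eqref{eq_cheb} holds for all $x\in(\C^*)^r$.
The next fact is standard, and we include the usual averaging proof.

\begin{lemma}\label{lem_lift}
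The map $\thR:(\C^*)^r\to\C^r$ is surjective.
\end{lemma}
\begin{proof}
By the weak Nullstellensatz, every proper ideal of $\C[x^\pm]$ has a zero in $(\C^*)^r$, see \cite[Coro.~7.10]{AM69}.
If $\zeta\in\C^r$ has no preimage, we can therefore write $1=\sum_j g_j\,(\theta_{j,\R}-\zeta_j)$ with $g_j\in\C[x^\pm]$.
After averaging this equation over $\G$, the $g_j$ are invariant.
Theorem~\ref{thm_bourbaki} turns it into an identity $1=\sum_j P_j(z)\,(z_j-\zeta_j)$ in $\C[z]$, which fails at $z=\zeta$.
\end{proof}

\section{A Hankel matrix and its shift}
\label{sec_hankel}

The only tool we need is a classical statement on moment sequences.
We write $v^\top$ for the transpose and $v^*$ for the conjugate transpose.

\begin{lemma}\label{lem_hankel}
Let $m\leq n$, let $t_1,\ldots,t_m\in\C$ be distinct and let $w_1,\ldots,w_m\in\C$.
Assume that $s_k:=\sum_{a=1}^m w_a\,t_a^k$ is real for all $k\geq 0$.
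Then $H:=(s_{i+j-2})_{1\leq i,j\leq n}$ is positive semi--definite if and only if $t_a\in\R$ and $w_a>0$ whenever $w_a\neq 0$.
\end{lemma}
\begin{proof}
With $u_a:=(1,t_a,\ldots,t_a^{n-1})^\top$, the real symmetric matrices $H$ and $H':=(s_{i+j-1})_{1\leq i,j\leq n}$ are
\[
	H=\sum_{a=1}^m w_a\,u_a\,u_a^\top
	\qquad\mbox{and}\qquad
	H'=\sum_{a=1}^m t_a\,w_a\,u_a\,u_a^\top .
\]
The first formula shows that the condition is sufficient.

Now let $H\succeq 0$ and $w_a\neq 0$.
The Vandermonde vectors $u_1,\ldots,u_m$ are linearly independent, so there is $v\in\C^n$ with $u_a^\top v=1$ and $u_b^\top v=0$ for $b\neq a$.
It satisfies
\[
	Hv=w_a\,u_a\neq 0
	\qquad\mbox{and}\qquad
	H'v=t_a\,Hv .
\]
Hence $v^*Hv=\|H^{1/2}v\|^2>0$, and $t_a=v^*H'v\,/\,v^*Hv$ is real.
Then $u_a$ is real, so that $v^*u_a=\overline{u_a^\top v}=1$ and $w_a=v^*Hv>0$.
\end{proof}

\section{Characterization of $\Image$ with Chebyshev polynomials}
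\label{sec_main}

The proof uses only two properties of the orbit of $e_1$, and we state the theorem with these as hypotheses.

\begin{theorem}\label{thm_main}
Let $\alpha\in\Z^r$ be such that the orbit $\G\alpha$ spans $\R^r$ and has at most $n$ elements up to sign.
Let $H:=(h_{i+j})_{1\leq i,j\leq n}$ with $h_k$ as in \eqref{eq_entries}.
Then $\Image=\{z\in\R^r \mid H(z)\succeq 0\}$.
\end{theorem}

We first evaluate the entries on the algebraic torus.

\begin{lemma}\label{lem_entries}
For $x\in(\C^*)^r$ and $k\geq 2$, we have
\[
	h_k(\thR(x))=\frac{1}{2\,|\G|}\sum_{B\in\G}(1-\tau_B^2)\,\tau_B^{k-2},
	\qquad\mbox{where}\quad
	\tau_B:=\frac{x^{B\alpha}+x^{-B\alpha}}{2}.
\]
\end{lemma}
\begin{proof}
With $y=x^{B\alpha}$, the binomial theorem gives
\[
	2^k\,(1-\tau_B^2)\,\tau_B^{k-2}
	=4\,(y+y^{-1})^{k-2}-(y+y^{-1})^k
	=\sum_{0\leq\ell<k/2}c_{k,\ell}\,(y^{k-2\ell}+y^{2\ell-k})+c_{k,k/2}.
\]
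By \eqref{eq_cheb} and \eqref{eq_entries}, the average of the right hand side over $B\in\G$ is $2^{k+1}\,h_k(\thR(x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $z\in\R^r$.
By Lemma~\ref{lem_lift}, there is $x\in(\C^*)^r$ with $\thR(x)=z$.
It suffices to show, for every such $x$, that $H(z)\succeq 0$ if and only if $x\in\Torus^r$.

Let $t_1,\ldots,t_m$ be the distinct values among the $\tau_B$.
Since $\tau_B$ only depends on $B\alpha$ up to sign, we have $m\leq n$.
Collecting equal terms in Lemma~\ref{lem_entries} yields
\[
	h_{k+2}(z)=\sum_{a=1}^m w_a\,t_a^k\quad(k\geq 0),
	\qquad\mbox{where}\quad w_a=\mu_a\,(1-t_a^2)\quad\mbox{with}\quad\mu_a>0 .
\]
These sums are real, because $h_{k+2}\in\Q[z]$ and $z\in\R^r$.
By Lemma~\ref{lem_hankel}, we have $H(z)\succeq 0$ if and only if each $t_a\neq\pm 1$ is real with $1-t_a^2>0$, that is, if and only if all $\tau_B$ lie in $[-1,1]$.

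The solutions of $(y+y^{-1})/2=\cos\varphi$ are $y=e^{\pm\mathrm{i}\varphi}$, so $\tau_B\in[-1,1]$ is equivalent to $|x^{B\alpha}|=1$.
This holds for all $B\in\G$ if and only if the vector $(\log|x_1|,\ldots,\log|x_r|)$ is orthogonal to $\G\alpha$ for the standard scalar product.
As $\G\alpha$ spans $\R^r$, the last condition means $x\in\Torus^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_intro}]
Denote by $\varepsilon_1,\ldots,\varepsilon_n$ the standard basis of $\R^n$ and by $V_0\subseteq\R^n$ the hyperplane of vectors with coordinate sum $0$.
The orbits of $\omega_1$ are as follows \cite[Planches I--IV, IX]{Bou68}.
\[
	\begin{array}{c|c|c}
		\mbox{type} & \mbox{ambient space} & \mbox{orbit of }\omega_1\\ \hline
		\mathrm{A}_{n-1} & V_0 & \varepsilon_i-(\varepsilon_1+\ldots+\varepsilon_n)/n\quad(1\leq i\leq n)\\
		\mathrm{B}_n,\ \mathrm{C}_n,\ \mathrm{D}_n & \R^n & \pm\varepsilon_i\quad(1\leq i\leq n)\\
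		\mathrm{G}_2\ (n=3) & V_0 & \pm(\varepsilon_i-\varepsilon_j)\quad(1\leq i<j\leq 3)
	\end{array}
\]
Each orbit spans the ambient space and has at most $n$ elements up to sign, so Theorem~\ref{thm_main} applies to $\alpha=e_1$.
\end{proof}

\begin{remark}
The Weyl group of an irreducible root system acts irreducibly \cite[Ch.~VI, \S 1.2]{Bou68}, so the orbit of every $\alpha\neq 0$ spans $\R^r$.
With the weights chosen in \cite[Table~1]{Met26}, Theorem~\ref{thm_main} thus also gives the descriptions of size $12$, $27$, $28$ and $120$ for $\mathrm{F}_4$, $\mathrm{E}_6$, $\mathrm{E}_7$ and $\mathrm{E}_8$, which are due to Metzlaff.
\end{remark}

\subsection*{Example: $\mathrm{C}_2$}

The orbit of $x_1$ consists of $y_1=x_1$, $y_2=x_2/x_1$ and their inverses.
With $t_a=(y_a+y_a^{-1})/2$, the coordinates are $z_1=(t_1+t_2)/2$ and $z_2=t_1\,t_2$.
The real point $z=(0,1)$ has a lift with $t_1=\mathrm{i}$ and $t_2=-\mathrm{i}$.
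Here, $w_1=w_2=1/2$, and the objects in the proof of Lemma~\ref{lem_hankel} for $a=1$ are
\[
	H=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
	H'=\begin{bmatrix}0&-1\\-1&0\end{bmatrix},\qquad
	v=\frac{1}{2}\begin{bmatrix}1\\-\mathrm{i}\end{bmatrix}.
\]
The relation $H'v=\mathrm{i}\,Hv$ forces $v^*Hv=0$, although $Hv\neq 0$.
This is how the nonreal value $t_1$ prevents $H$ from being positive semi--definite, and so $z\notin\Image$.

\section*{Conclusion}

The entries of $H$ are moments of the values $(x^\beta+x^{-\beta})/2$ along one orbit of weights, and one further moment suffices to locate these values by a Rayleigh quotient.
The type of the root system enters only through the size and the span of that orbit.
We have not rederived the companion matrices of \cite{HMR24,Met26}.
They remain useful for writing $H$ in the standard monomial basis, but the description of $\Image$ does not depend on them.

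\begin{thebibliography}{HMMR23}

\bibitem[AM69]{AM69}
M.~F. Atiyah and I.~G. Macdonald.
\emph{Introduction to Commutative Algebra}.
Addison--Wesley, 1969.

\bibitem[Bou68]{Bou68}
N.~Bourbaki.
\emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI}.
Hermann, Paris, 1968.

\bibitem[GMV99]{GMV99}
G.~H. Golub, P.~Milanfar and J.~Varah.
A stable numerical method for inverting shape from moments.
\emph{SIAM J. Sci. Comput.}, 21(4):1222--1243, 1999.

\bibitem[GW69]{GW69}
G.~H. Golub and J.~H. Welsch.
Calculation of Gauss quadrature rules.
\emph{Math. Comp.}, 23:221--230, 1969.

\bibitem[HMMR23]{HMMR23}
E.~Hubert, T.~Metzlaff, P.~Moustrou and C.~Riener.
Optimization of trigonometric polynomials with crystallographic symmetry and spectral bounds for set avoiding graphs.
arXiv:2303.09487, 2023.

\bibitem[HMR24]{HMR24}
E.~Hubert, T.~Metzlaff and C.~Riener.
Orbit spaces of Weyl groups acting on compact tori: a unified and explicit polynomial description.
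\emph{SIAM J. Appl. Algebra Geom.}, 8(3):612--649, 2024.
Numbering as in arXiv:2203.13152.

\bibitem[HS90]{HS90}
Y.~Hua and T.~K. Sarkar.
Matrix pencil method for estimating parameters of exponentially damped/undamped sinusoids in noise.
\emph{IEEE Trans. Acoust. Speech Signal Process.}, 38(5):814--824, 1990.

\bibitem[HW88]{HW88}
M.~E. Hoffman and W.~D. Withers.
Generalized Chebyshev polynomials associated with affine Weyl groups.
\emph{Trans. Amer. Math. Soc.}, 308(1):91--104, 1988.

\bibitem[Met26]{Met26}
T.~Metzlaff.
The spectral bound is sharp for the chromatic number of $E_8$.
arXiv:2612.13430, 2026.

\bibitem[MRS24]{MRS24}
P.~Moustrou, C.~Riener and R.~Schabert.
Constructively describing orbit spaces of finite groups by few inequalities.
arXiv:2407.08339, 2024.

\bibitem[Pro78]{Pro78}
C.~Procesi.
Positive symmetric functions.
\emph{Adv. Math.}, 29(2):219--225, 1978.

\bibitem[PS85]{PS85}
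C.~Procesi and G.~Schwarz.
Inequalities defining orbit spaces.
\emph{Invent. Math.}, 81(3):539--554, 1985.

\end{thebibliography}

\end{document}
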